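# A Belavin–Drinfeld theorem without skew-symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abedin proved that every non-degenerate solution of the generalized classical Yang–Baxter equation for a simple Lie algebra becomes rational on the square of some algebraic curve. We show that, over ℂ, there is a smallest such curve, and we determine exactly which curves occur for each simple Lie algebra. For 𝔰𝔩ₙ with n ≠ 4, 6, 8, every solution is equivalent to a rational function or to a Belavin elliptic solution. The full list contains exceptional elliptic solutions for 𝔰𝔩₆, 𝔰𝔩₈ and 𝔢₆, and solutions for 𝔰𝔬₈ on non-hyperelliptic curves of genus 4.

## 1. Introduction

Let $\mathfrak g$ be a simple complex Lie algebra of dimension $d$, with Casimir element $\Omega$. A *generalized $r$-matrix* is a series
$$r(x,y)=\frac{\lambda(y)\,\Omega}{x-y}+r_0(x,y),\qquad \lambda\in\mathbb C[[y]]^\times,\quad r_0\in(\mathfrak g\otimes\mathfrak g)[[x,y]],$$
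that satisfies
$$[r^{12}(x_1,x_2),r^{13}(x_1,x_3)]+[r^{12}(x_1,x_2),r^{23}(x_2,x_3)]+[r^{32}(x_3,x_2),r^{13}(x_1,x_3)]=0 .$$
It is *equivalent* to $\mu(y)(\varphi(x)\otimes\varphi(y))\,r(w(x),w(y))$, where $\mu\in\mathbb C[[z]]^\times$, $w\in z\mathbb C[[z]]^\times$ and $\varphi\in\operatorname{Aut}(\mathfrak g)(\mathbb C[[z]])$. Every non-degenerate meromorphic solution has such an expansion at a general point [A, §4.1].

We say that a smooth connected projective curve $Y$ *carries* $r$ if $r$ is equivalent to the Taylor expansion, in the second variable at some point of $Y$, of a rational map $Y\times Y\dashrightarrow\mathfrak g\otimes\mathfrak g$. Thus $\mathbb P^1$ carries both rational and trigonometric solutions.

### Previous results

Belavin and Drinfeld [BD] proved that skew-symmetric solutions are elliptic, trigonometric or rational. The elliptic ones are Belavin's solutions for $\mathfrak{sl}_n$.

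Building on [O] and [BG], Abedin [A] gave a geometric proof of this trichotomy and obtained two general results without skew-symmetry.

* The curve defined by the multipliers of $r$ has geometric genus at most one. If this genus is one, $r$ is equivalent to a skew-symmetric solution [A, Theorem A].
* Some curve carries $r$ [A, Theorem C]. It is an unspecified cover of the multiplier curve, with no bound on its degree or genus.

Solutions on curves of higher genus were constructed for the classical Lie algebras by Skrypnyk [Sk]. Further solutions come from compatible Lie brackets [GS, P]. The classification results of Panasyuk [P] and of Abedin, Maximov and Stolin [AMS] assume homogeneity and invariance under a Cartan subalgebra. To my knowledge, no bound on the genus needed to carry a general solution was known.

### New results

Let $C$ be the normalization of the multiplier curve of $r$, recalled in §2.

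**Theorem 1.** *There is a Galois cover $Y\to C$, with group $\Gamma\subset\operatorname{Out}(\mathfrak g)$ and depending only on the equivalence class of $r$, such that $Y$ carries $r$ and every curve carrying $r$ maps onto $Y$.*

The main result determines all these covers.

**Theorem 2.** *For every generalized $r$-matrix, exactly one of the following holds.*

* **(E)** *$Y=C$ is elliptic, $\mathfrak g=\mathfrak{sl}_n$, and $r$ is equivalent to a Belavin solution.*
* **(R)** *$Y=C=\mathbb P^1$.*
* **(H)** *$Y\to C=\mathbb P^1$ is a double cover, and $Y$ has genus at most $\gamma(\mathfrak g)$, where:*

| $\mathfrak g$ | $\mathfrak{sl}_n$, $n\ge3$, $n\ne4,6,8$ | $\mathfrak{sl}_6,\ \mathfrak{sl}_8,\ \mathfrak e_6$ | $\mathfrak{so}_{2n}$, $n\ge3$ (including $\mathfrak{sl}_4=\mathfrak{so}_6$) |
|---|---|---|---|
| $\gamma(\mathfrak g)$ | $0$ | $1$ | $n-1$ |

* **(T)** *$\mathfrak g=\mathfrak{so}_8$, and $Y\to C=\mathbb P^1$ is the Galois closure of a connected triple cover $Z\to\mathbb P^1$ with $Z$ of genus at most one.*

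*Conversely, every cover in this list occurs, for every indicated $\mathfrak g$.*

**Corollary 3.**

1. *In types $B_n, C_n$ $(n\ge2)$, $G_2,F_4,E_7,E_8$, every generalized $r$-matrix is equivalent to a rational function of $x,y$.*
2. *The assertion "every generalized $r$-matrix for $\mathfrak{sl}_n$ is equivalent to a rational function or to a Belavin solution" holds if and only if $n\neq4,6,8$.*
3. *The largest genus of $Y$ is $1$ in types $A_n$ $(n\ne3)$ and $E_6$. It is $n-1$ in type $D_n$ $(n\ge3,\ n\ne4)$, and $4$ in type $D_4$.*
4. *Non-hyperelliptic curves $Y$ of genus at least two occur for $\mathfrak{so}_8$ and for no other $\mathfrak g$.*

Like the Belavin–Drinfeld trichotomy, Theorem 2 classifies the function fields of solutions, not the individual solutions.

The proof combines Riemann–Roch with maximal orders, a tool applied to rational $r$-matrices by Stolin [St]. The resulting bound (§3) is not sharp. Sections 4 and 5 remove the excess cases by two different arguments, and §6 constructs all the remaining ones.

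## 2. The minimal curve

We use the following results of [A].

**(A1)** [A, §1.2] The first tensor factors of the $y$-coefficients of $r$ span a Lie subalgebra $W$ with $\mathfrak g((z))=\mathfrak g[[z]]\oplus W$. Every such subalgebra arises from some $r$. An equivalence acts on $W$ by $a(z)\mapsto\varphi(z)a(w(z))$.

**(A2)** [A, §§2.3, 3.1] Put
$$O=\{f\in\mathbb C((z)):fW\subset W\},\qquad K=\operatorname{Frac}O,\qquad L=KW.$$
Then $K$ is the function field of a smooth projective curve $C$. Its completion at a point $p$ is $\mathbb C((z))$, and $O$ has finite codimension in $H^0(C\setminus p,\mathcal O_C)$. Moreover, $L\otimes_K\mathbb C((z))=\mathfrak g((z))$. There is a locally free sheaf of Lie algebras $\mathcal A_0$ on $C$ with generic fibre $L$, with completed stalk $\mathfrak g[[z]]$ at $p$, and with $W\subset H^0(C\setminus p,\mathcal A_0)$.

**(A3)** [A, Theorems A, D and §4.2] The genus of $C$ is at most one. If it is one, then $\mathfrak g=\mathfrak{sl}_n$, the sheaf $\mathcal A_0$ is a flat bundle with inner monodromy, and $r$ is equivalent to a Belavin solution.

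**(A4)** [A, Theorem B and the local form in §3.3] For some non-constant $u\in K$ and some $\mu\in\mathbb C[[z]]^\times$,
$$(u(x)-u(y))\,\mu(y)\,r(x,y)\in L\otimes_{\mathbb C}L .$$

Fix a pinning of $\mathfrak g$, and regard $\operatorname{Out}(\mathfrak g)$ as the group of diagram automorphisms. The $K$-form $L$ of $\mathfrak g$ defines a homomorphism $\operatorname{Gal}(\bar K/K)\to\operatorname{Out}(\mathfrak g)$. Let $\Gamma$ be its image, $F$ the fixed field of its kernel, and $Y$ the smooth projective curve with function field $F$.

By Tsen's theorem, $K$ has cohomological dimension one. By Steinberg's theorem [S], every semisimple group over $K$ is therefore quasi-split. Hence
$$L\cong(\mathfrak g\otimes F)^\Gamma, \tag{1}$$
and an extension of $K$ splits $L$ if and only if it contains a copy of $F$.

**Proof of Theorem 1.** Invariance under equivalence follows from (A1).

Since $\mathbb C((z))$ splits $L$, we may embed $F$ in $\mathbb C((z))$ over $K$. This determines a point $q\in Y$ with formal coordinate $z$. An isomorphism $FL\cong\mathfrak g\otimes F$ extends to an element $\psi\in\operatorname{Aut}(\mathfrak g)(\mathbb C((z)))$.

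The variety $\operatorname{Aut}(\mathfrak g)$ is covered by translates of the big cell, which are open subsets of affine space. Since $F$ is dense in $\mathbb C((z))$, the $F$-points of $\operatorname{Aut}(\mathfrak g)$ are dense in its $\mathbb C((z))$-points. Choose $\alpha\in\operatorname{Aut}(\mathfrak g)(F)$ such that $\varphi=\alpha\psi$ lies in the open subgroup $\operatorname{Aut}(\mathfrak g)(\mathbb C[[z]])$. Then $\varphi(L)\subset\mathfrak g\otimes F$.

By (A4), the series $\mu(y)(\varphi(x)\otimes\varphi(y))r(x,y)$ is the expansion at $q$ of a rational map on $Y\times Y$. So $Y$ carries $r$.

Suppose that $Y'$ carries $r$, and let $F'\subset\mathbb C((z))$ be its function field. After an equivalence, $W\subset\mathfrak g\otimes F'$. Every multiplier is a ratio of coordinates of two elements of $W$, so $K\subset F'$. A $K$-basis of $L$ is a $\mathbb C((z))$-basis of $\mathfrak g((z))$, hence an $F'$-basis of $\mathfrak g\otimes F'$. Thus $F'$ splits $L$, and $Y'$ maps onto $Y$. ∎

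If $C$ has genus one, (A3) gives $\Gamma=1$, which is case (E). Belavin's solutions realize every elliptic curve for every $\mathfrak{sl}_n$. **From now on, $C=\mathbb P^1$.**

## 3. Orders and a first genus bound

### Local orders

Let $L'$ be a form of $\mathfrak g$ over $\mathbb C((t))$. Let $e\in\{1,2,3\}$ be the order of the associated Galois image in $\operatorname{Out}(\mathfrak g)$.

An *order* in $L'$ is a $\mathbb C[[t]]$-lattice $\Lambda$ closed under the bracket. The Killing form embeds $\Lambda$ in its dual lattice $\Lambda^*$. Put
$$\delta(\Lambda)=\dim_{\mathbb C}\Lambda^*/\Lambda.$$
Enlarging an order strictly decreases $\delta$.

Let $\theta\in\operatorname{Aut}(\mathfrak g)$ have order $N$, and let $\mathfrak g_j$ be its eigenspace for $\exp(2\pi\sqrt{-1}\,j/N)$. With $v^N=t$, set
$$P_\theta=\prod_{j\ge0}\mathfrak g_jv^j .$$
Taking the constant term is a homomorphism $P_\theta\to\mathfrak g^\theta$. The Killing form pairs $\mathfrak g_0$ perfectly with itself. For $0<j<N$, it pairs $\mathfrak g_jv^j$ with $\mathfrak g_{N-j}v^{N-j}$ by $t$ times a perfect pairing. Therefore
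$$\delta(P_\theta)=d-\dim\mathfrak g^\theta. \tag{2}$$

We use the standard description of parahoric subalgebras; see [T], [K, Ch. 8] and [RY]. They are attached to the facets of the Bruhat–Tits building, equivariantly for $\operatorname{Aut}(L')$, and each is isomorphic to some $P_\theta$. For a maximal one, $\theta$ can be chosen with Kac coordinate $1$ at one node of the affine diagram of twist $e$, and $0$ at the other nodes. Deleting that node gives the Dynkin diagram of $\mathfrak g^\theta$. The cases we need are the following.

| Type | $e$ | $\mathfrak g^\theta$ | $\delta$ |
|---|---|---|---|
| $A_n$ | 1 | $\mathfrak g$ | $0$ |
| $A_{2n}$ | 2 | $\mathfrak{so}_{2i+1}\oplus\mathfrak{sp}_{2n-2i}$, $0\le i\le n$ | $\ge2n^2+3n$ |
| $A_{2n-1}$, $n\ge3$ | 2 | $\mathfrak{so}_{2i}\oplus\mathfrak{sp}_{2n-2i}$, $i=0,2,3,\dots,n$ | $(2n+1)(n-1)+2i(2n-2i+1)$ |
| $D_n$, $n\ge3$ | 2 | $\mathfrak{so}_{2i+1}\oplus\mathfrak{so}_{2n-2i-1}$, $0\le i<n$ | $(2i+1)(2n-2i-1)\ge2n-1$ |
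| $E_6$ | 2 | $F_4,\ C_4,\ A_1B_3,\ A_1A_3,\ A_2A_2$ | $26,\ 42,\ 54,\ 60,\ 62$ |
| $D_4$ | 3 | $G_2,\ A_2,\ A_1A_1$ | $14,\ 20,\ 22$ |

In the third row, $\theta$ is an involution for $i=0$ and $i=n$. In the last three rows, $\delta$ is minimal only when $\theta$ is conjugate to a diagram automorphism.

**Lemma 4.** *Every order $\Lambda$ lies in a maximal parahoric subalgebra.*

*Proof.* The stabilizer of $\Lambda$ in $\operatorname{Aut}(L')$ is bounded. By the Bruhat–Tits fixed point theorem, it fixes a point of the building. It therefore preserves a parahoric subalgebra $P\cong P_\theta$.

Let $a\in\Lambda$ and $s\in\mathbb C$. The operators $\exp(s\operatorname{ad}a)$ on the finite-dimensional algebras $\Lambda/t^k\Lambda$ define an automorphism of $\Lambda$, which must preserve $P$. Choose $k$ with $t^k\Lambda\subset P\subset t^{-k}\Lambda$. Differentiating at $s=0$ in $t^{-k}\Lambda/t^k\Lambda$ gives $[a,P]\subset P$.

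Suppose that $a=a_{-m}v^{-m}+\cdots$ with $m>0$ and $a_{-m}\ne0$. Then $a_{-m}$ commutes with $\mathfrak g^\theta$. The centralizer in $\mathfrak g$ of a Cartan subalgebra of $\mathfrak g^\theta$ is a Cartan subalgebra of $\mathfrak g$ [K, Lemma 8.1], so $a_{-m}$ is semisimple. Hence $\operatorname{ad}a$ has an eigenvalue of negative valuation. This is impossible, because $\operatorname{ad}a$ preserves a lattice. Thus $\Lambda\subset P$, and $P$ lies in a maximal parahoric subalgebra. ∎

### Global orders

An *order on $\mathbb P^1$* is a locally free sheaf of Lie algebras $\mathcal A$ whose generic fibre is a form of $\mathfrak g$. Write $\delta_x=\delta(\widehat{\mathcal A}_x)$. The Killing form gives an injection $\mathcal A\to\mathcal A^*$ with cokernel of length $\sum_x\delta_x$. Thus $\deg\mathcal A=-\frac12\sum_x\delta_x$, and
$$\chi(\mathcal A)=d-\tfrac12\sum_x\delta_x. \tag{3}$$
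If $\widehat{\mathcal A}_p=\mathfrak g[[z]]$ and $M=H^0(\mathbb P^1\setminus p,\mathcal A)$, then
$$H^0(\mathcal A)=M\cap\mathfrak g[[z]],\qquad H^1(\mathcal A)=\mathfrak g((z))/(M+\mathfrak g[[z]]). \tag{4}$$

Return to $r$. Stalks of $\mathcal A_0$ with $\delta_x=0$ are already maximal orders. Applying Lemma 4 at the finitely many other points, we obtain an order $\mathcal A\supset\mathcal A_0$ whose completed stalks are all maximal parahoric subalgebras $P_{\theta_x}$. The stalk at $p$ is unchanged. We keep this $\mathcal A$ through §5.

Since $M\supset W$, (4) gives $H^1(\mathcal A)=0$ and $M=W\oplus H^0(\mathcal A)$. Hence
$$c:=\dim M/W=h^0(\mathcal A)=d-\tfrac12\sum_x\delta_x\ \ge\ 0. \tag{5}$$

Let $b$ and $a$ count the branch points of $Y\to\mathbb P^1$ with inertia of order $2$ and $3$, respectively.

If $|\Gamma|=2$, then $b=2g(Y)+2$, and (5) and the table give:

* Type $A_{2n}$: $b(2n^2+3n)\le8n^2+8n$, so $b=2$.
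* Type $A_{2n-1}$, $n\ge3$: $b(n-1)\le2(2n-1)$, so $b\le4$.
* Type $D_n$: $b(2n-1)\le2n(2n-1)$, so $b\le2n$.
* Type $E_6$: $26b\le156$, so $b\le6$.

If $|\Gamma|\in\{3,6\}$, then $\mathfrak g=\mathfrak{so}_8$ and $Y$ is the Galois closure of a connected triple cover $Z$. Here $b+2a=2g(Z)+4$, and (5) gives $7(b+2a)\le56$. Thus $g(Z)\le2$.

To prove the first assertion of Theorem 2, it remains to exclude three cases:

* (i) $\mathfrak e_6$ with $b=6$;
* (ii) $\mathfrak{so}_8$ with $g(Z)=2$;
* (iii) $\mathfrak{sl}_{2n}$ with $n\ge5$ and $b=4$.

## 4. Excluding cases (i) and (ii)

**Lemma 5.** *Let $\mathcal X$ be a connected, smooth, quasi-separated algebraic stack of dimension $0$ over $\mathbb C$, with affine stabilizers. Suppose that the stabilizer of some $\mathbb C$-point has a non-trivial semisimple identity component $H$. Then no $\mathbb C$-point has a finite stabilizer.*

*Proof.* By the slice theorem [AHR, Theorem 1.1], there are an affine $H$-scheme $U$, an $H$-fixed point $u\in U$, and an étale map $[U/H]\to\mathcal X$. We may take $U$ connected. It is smooth of dimension $m=\dim H$.

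Suppose the open locus of finite stabilizers in $\mathcal X$ is non-empty. Since $\mathcal X$ is irreducible, this locus meets the image of $[U/H]$. Hence $H$ has a dense orbit in $U$ with finite stabilizers.

The wedge product of the vector fields of a basis of $\operatorname{Lie}H$ is then a non-zero invariant section $s$ of $\bigwedge^mT_U$. It vanishes at $u$. Since $H$ has no non-trivial characters, it acts trivially on the fibre of $\bigwedge^mT_U$ at $u$. By affineness and complete reducibility, there is an invariant section $s'$ with $s'(u)\neq0$.

The invariant rational function $s/s'$ is non-zero and vanishes at $u$. But the dense orbit forces it to be constant, a contradiction. ∎

Assume (i) or (ii). Then the bound in §3 is an equality. Consequently $H^0(\mathcal A)=0$, and every $\widehat{\mathcal A}_x$ is isomorphic to $P_\sigma$, where $\sigma$ is a diagram automorphism generating an inertia group over $x$. At unramified points, $\sigma=1$.

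Let $G$ be the adjoint group of $\mathfrak g$. Write $\pi:Y\to\mathbb P^1$ for the cover, and put
$$\mathcal G=\bigl(\operatorname{Res}_{Y/\mathbb P^1}(G\times Y)\bigr)^\Gamma,\qquad \mathcal B=\operatorname{Lie}\mathcal G=\bigl(\mathfrak g\otimes\pi_*\mathcal O_Y\bigr)^\Gamma .$$
The fixed group of a diagram automorphism of $G$ is connected. So $\mathcal G$ is a parahoric Bruhat–Tits group scheme with connected fibres.

By (1), we may identify the generic fibres of $\mathcal A$ and $\mathcal B$. The two sheaves then agree at almost all points. At each remaining point $x$, an automorphism of $L\otimes_KK_x$ takes $\widehat{\mathcal B}_x=P_\sigma$ to $\widehat{\mathcal A}_x$. Its class in $\operatorname{Out}(\mathfrak g)$ commutes with $\sigma$, and diagram automorphisms commuting with $\sigma$ preserve $P_\sigma$. We may therefore choose this automorphism in $\mathcal G(K_x)$.

Gluing by these elements produces a $\mathcal G$-torsor with adjoint bundle $\mathcal A$. Its automorphism group is finite, since its Lie algebra is $H^0(\mathcal A)=0$.

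Heinloth [H, Proposition 1 and Theorem 2] proved that $\operatorname{Bun}_{\mathcal G}$ is a smooth algebraic stack with separated diagonal of finite type, and that
$$\pi_0(\operatorname{Bun}_{\mathcal G})\cong\pi_1(G)_\Gamma .$$
In case (i), $\Gamma$ acts on $\pi_1(G)=\mathbb Z/3$ by inversion. In case (ii), it permutes the non-zero elements of $\pi_1(G)=(\mathbb Z/2)^2$ transitively. The coinvariants vanish in both cases, so the stack is connected.

Its dimension is $-\chi(\mathcal A)=0$. Its stabilizers are affine, being groups of sections of affine group schemes over $\mathbb P^1$. The trivial torsor has automorphism group $G^\Gamma$, of type $F_4$ in case (i) and $G_2$ in case (ii). This contradicts Lemma 5.

## 5. Excluding case (iii)

We show that $M$ cannot contain $W$ with the codimension required by (5).

**Lemma 6.** *Let $\mathfrak a=\mathfrak s\ltimes\mathfrak n$ be finite-dimensional, with $\mathfrak s$ semisimple and $\mathfrak n$ nilpotent. Suppose that all simple ideals of $\mathfrak s$, and all irreducible constituents of $\mathfrak n/[\mathfrak n,\mathfrak n]$, have dimension greater than $k$. Then every proper subalgebra $\mathfrak q$ of codimension at most $k$ has proper image in some simple ideal of $\mathfrak s$.*

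*Proof.* Suppose that $\mathfrak q$ maps onto every simple ideal $\mathfrak s_i$. Its image in $\mathfrak s$ meets $\mathfrak s_i$ in an ideal of codimension at most $k$, and hence contains $\mathfrak s_i$. Thus $\mathfrak q+\mathfrak n=\mathfrak a$.

The image of $\mathfrak q\cap\mathfrak n$ in $\mathfrak n/[\mathfrak n,\mathfrak n]$ is then a submodule of codimension at most $k$, so it is the whole module. Nilpotency gives $\mathfrak n\subset\mathfrak q$, and so $\mathfrak q=\mathfrak a$. ∎

We use two consequences of Dynkin's classification of maximal subalgebras [D].

* **(D1)** For $m\ge4$, the least codimensions of proper subalgebras of $\mathfrak{sl}_m$, $\mathfrak{sp}_{2m}$ and $\mathfrak{so}_{2m}$ are $m-1$, $2m-1$ and $2m-2$, respectively.
* **(D2)** For $n\ge5$, a maximal subalgebra of $\mathfrak{sl}_{2n}$ or $\mathfrak{sp}_{2n}$ of codimension at most $2n+1$ is the stabilizer of a line or hyperplane in $\mathbb C^{2n}$. It has codimension $2n-1$.

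Assume (iii), and let $i_1,\dots,i_4$ be the indices from the table at the four branch points. Equation (5) reads
$$c=2n+1-\sum_{j=1}^4 i_j(2n-2i_j+1).$$
For $2\le i\le n-1$, concavity gives
$$i(2n-2i+1)\ge\min(4n-6,\,3n-3)>2n+1.$$
So every $i_j$ is $0$ or $n$, and
$$c\in\{2n+1,\ n+1,\ 1\}.$$
The first value occurs exactly when all $i_j$ vanish. Every $\theta_x$ has order at most two.

Choose a coordinate $t$ with $p=\infty$. The finite-dimensional $O$-module $M/W$ is killed by some non-zero $f\in O\subset\mathbb C[t]$. Thus $W/fM$ is a subalgebra of codimension $c$ in
$$M/fM=\prod_{f(x)=0}P_{\theta_x}/fP_{\theta_x}=\mathfrak s\ltimes\mathfrak n,\qquad \mathfrak s=\prod_{f(x)=0}\mathfrak g^{\theta_x}.$$
The simple ideals of $\mathfrak s$ are copies of $\mathfrak{sl}_{2n}$, $\mathfrak{sp}_{2n}$ or $\mathfrak{so}_{2n}$. The irreducible constituents of the nilpotent ideal $\mathfrak n$ are eigenspaces of the $\theta_x$. All of these have dimension at least $(2n+1)(n-1)>c$.

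By Lemma 6, the image of $W$ in some $\mathfrak g^{\theta_x}$ is proper. Its codimension is at most $c$. Since $n+1<2n-2$, (D1) forces $c=2n+1$. So $\mathfrak g^{\theta_x}$ is $\mathfrak{sl}_{2n}$ or $\mathfrak{sp}_{2n}$. By (D2), the image of $W$ lies in a parabolic subalgebra $\mathfrak p$ of codimension $2n-1$.

Let $M'\supset M''$ be the preimages in $M$ of $\mathfrak p$ and $[\mathfrak p,\mathfrak p]$. Then $W$ has codimension $2$ in $M'$, and $M''$ has codimension $1$ in $M'$. Hence
$$W\cap M''\ \text{ has codimension } 1\text{ or }2\text{ in } M''. \tag{6}$$

We claim that $M''/fM$ is perfect. Its factors away from $x$ are perfect. Its factor at $x$ is a quotient of
$$[\mathfrak p,\mathfrak p]\oplus\bigoplus_{j\ge1}\mathfrak g_jv^j .$$
We check each degree.

* The algebra $[\mathfrak p,\mathfrak p]$ is $\mathfrak{sl}_{2n-1}\ltimes\mathbb C^{2n-1}$, or $\mathfrak{sp}_{2n-2}$ acting on a Heisenberg algebra. Both are perfect.
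* The $\mathfrak g^{\theta_x}$-module $\mathfrak g_1$ is irreducible and self-dual. Its highest weight is $\varpi_1+\varpi_{2n-1}$ for $\mathfrak{sl}_{2n}$, and $\varpi_2$ for $\mathfrak{sp}_{2n}$. A non-zero vector killed by $[\mathfrak p,\mathfrak p]$ would be a highest weight vector whose weight is a multiple of the fundamental weight defining $\mathfrak p$. There is no such vector, so $[[\mathfrak p,\mathfrak p],\mathfrak g_1]=\mathfrak g_1$.
* For $j\ge1$ we have $[\mathfrak g_1,\mathfrak g_j]=\mathfrak g_{j+1}$, since $\mathfrak g$ is simple and $\theta_x^2=1$.

This proves the claim.

Write $M''/fM=\mathfrak s''\ltimes\mathfrak n''$, with $\mathfrak s''$ semisimple and $\mathfrak n''$ nilpotent. By perfectness, $\mathfrak n''/[\mathfrak n'',\mathfrak n'']$ has no trivial constituent. The simple ideals of $\mathfrak s''$ are among $\mathfrak{sl}_{2n}$, $\mathfrak{sl}_{2n-1}$, $\mathfrak{sp}_{2n}$ and $\mathfrak{sp}_{2n-2}$. None has a non-trivial module of dimension at most $2$ or, by (D1), a proper subalgebra of codimension at most $2$. Lemma 6 with $k=2$ now contradicts (6).

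This proves the first assertion of Theorem 2.

## 6. Every listed cover occurs

Case (R) is realized by $\Omega/(x-y)$.

For the other cases, it suffices to find an order $\mathcal A$ on $\mathbb P^1$ with $H^0(\mathcal A)=H^1(\mathcal A)=0$ whose generic fibre $L$ defines the required cover. Indeed, choose $p$ with $\widehat{\mathcal A}_p\cong\mathfrak g[[z]]$. By (4), the algebra $W=H^0(\mathbb P^1\setminus p,\mathcal A)$ is complementary to $\mathfrak g[[z]]$, so it comes from some $r$. Its multipliers include all functions regular away from $p$. They also preserve $L$, and so lie in $\mathbb C(\mathbb P^1)$. Thus the construction of §2 recovers $L$.

### 6.1. Double covers for $\mathfrak{so}_{2n}$

This construction is classical [Sk, GS, P]. Let $D$ be a diagonal $2n\times2n$ matrix of non-zero sections of $\mathcal O(1)$. The bracket
$$[A,B]=ADB-BDA$$
makes $\mathfrak{so}_{2n}\otimes\mathcal O(-1)$ an order with no cohomology. Its generic fibre is the orthogonal Lie algebra of $D$, so the associated cover is $y^2=\det D$. Allowing repeated pairs of diagonal entries gives every double cover with at most $2n$ branch points.

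### 6.2. A construction from finite groups

Imposing equivariance under a finite group is the idea behind Belavin's solutions. We combine it with conditions at the branch points.

**Lemma 7.** *Let $x_1,\dots,x_m\in\mathbb P^1$ be distinct. Let $\theta_1,\dots,\theta_m\in\operatorname{Aut}(\mathfrak g)$ generate a finite group $\Pi$ and satisfy $\theta_1\cdots\theta_m=1$. Put $\mathfrak h=\mathfrak g^\Pi$. Assume:*

* **(a)** *$\sum_i(d-\dim\mathfrak g^{\theta_i})=2(d-\dim\mathfrak h)$;*
* **(b)** *there are subalgebras $\mathfrak q_i\subset\mathfrak g^{\theta_i}$ such that $\mathfrak h\to\bigoplus_i\mathfrak g^{\theta_i}/\mathfrak q_i$ is bijective.*

*Then the cover whose monodromy at $x_i$ is the class of $\theta_i$ in $\operatorname{Out}(\mathfrak g)$ occurs.*

*Proof.* Let $f:T\to\mathbb P^1$ be the connected $\Pi$-cover with monodromies $\theta_i$. Put $\mathcal B=(\mathfrak g\otimes f_*\mathcal O_T)^\Pi$. Its generic fibre defines the stated cover.

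The completed stalk of $\mathcal B$ at $x_i$ is $P_{\theta_i^{\pm1}}$, and $\delta_x=0$ elsewhere. Also $H^0(\mathcal B)=\mathfrak h$. By (2), (3) and (a), $H^1(\mathcal B)=0$.

Let $\mathcal A$ be the kernel of the surjection from $\mathcal B$ to the sum of the skyscraper sheaves $\mathfrak g^{\theta_i}/\mathfrak q_i$. It is an order. By (b) and the long exact sequence, it has no cohomology. ∎

Condition (b) holds, in particular, if $\mathfrak h$ has a complementary subalgebra in one of the $\mathfrak g^{\theta_i}$.

**Cyclic covers of genus zero** (compare [GS]). Take $\theta_1=\sigma$ and $\theta_2=\sigma^{-1}$ for a diagram automorphism $\sigma$. Then $\mathfrak h=\mathfrak g^\sigma$, and (a) holds. For (b), take a Borel subalgebra of $\mathfrak h$ and the nilradical of an opposite Borel subalgebra.

### 6.3. Elliptic double covers for $\mathfrak e_6$ and $\mathfrak{sl}_6$

Use the standard decomposition, with each $V_j=\mathbb C^3$,
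$$\mathfrak e_6=\mathfrak{sl}(V_0)\oplus\mathfrak{sl}(V_1)\oplus\mathfrak{sl}(V_2)\oplus(V_0\otimes V_1\otimes V_2)\oplus(V_0\otimes V_1\otimes V_2)^* .$$
Exchanging $V_1$ and $V_2$ defines an involution $\sigma$. Its fixed algebra has dimension $16+18+18=52$. So $\sigma$ is outer, because inner involutions have fixed algebras of dimension $38$ or $46$.

Let $A,B\in SL_3$ be the clock and shift matrices, so that $ABA^{-1}B^{-1}=\zeta$ is a primitive cube root of unity. Using the action of $SL(V_1)\times SL(V_2)$, put
$$\theta_1=(A,A^{-1})\sigma,\quad\theta_2=\sigma,\quad\theta_3=(B,B^{-1})\sigma,\quad\theta_4=(\theta_1\theta_2\theta_3)^{-1}.$$
These four outer automorphisms generate a finite group. The first three are conjugate to $\sigma$.

We have $\theta_4^{-1}=(AB,A^{-1}B^{-1})\sigma$, so $\theta_4^{-2}=(\zeta,\zeta)$. This element fixes no non-zero vector in the two tensor summands. On $\mathfrak{sl}(V_1)\oplus\mathfrak{sl}(V_2)$, the map $\theta_4$ is an involution exchanging the factors. Hence
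$$\mathfrak e_6^{\theta_4}=\mathfrak{sl}(V_0)\oplus\mathfrak{sl}_3 .$$
Since $A$ and $B$ act irreducibly, $\mathfrak h=\mathfrak{sl}(V_0)$. Condition (a) reads
$$3\cdot26+62=2(78-8).$$
The second ideal of $\mathfrak e_6^{\theta_4}$ complements $\mathfrak h$, which gives (b).

Now restrict to the centralizer of a root $\mathfrak{sl}_2\subset\mathfrak{sl}(V_0)$. It is preserved by all $\theta_i$ and equals
$$\mathfrak{sl}_6=\mathbb C\oplus\mathfrak{sl}(V_1)\oplus\mathfrak{sl}(V_2)\oplus(V_1\otimes V_2)\oplus(V_1\otimes V_2)^*.$$
Here $\theta_1,\theta_2,\theta_3$ have fixed algebras of dimension $1+8+6+6=21$. They are outer, since inner involutions give dimensions $17$, $19$ or $25$.

The fixed algebra of $\theta_4$ is $\mathbb C\oplus\mathfrak{sl}_3$, and $\mathfrak h=\mathbb C$. Condition (a) reads $3\cdot14+26=2(35-1)$, and (b) holds as before.

The four points $x_i$ are arbitrary, so every elliptic double cover occurs for both algebras.

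### 6.4. Elliptic double covers for $\mathfrak{sl}_8$

Write $u=(u_1,u_2,u_3,u_4)\in(\mathbb C^2)^4=\mathbb C^8$, and put
$$J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad Q=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
Define three signed permutation matrices by
$$\begin{aligned}
S_1u&=(Ju_1,\,-u_3,\,u_2,\,Ju_4),\\
S_2u&=(-u_3,\,-Qu_4,\,u_1,\,Qu_2),\\
S_3u&=(-u_2,\,u_1,\,-u_4,\,u_3).
\end{aligned}$$
They are orthogonal and satisfy $S_i^2=-1$, so they are skew-symmetric. Thus
$$\theta_i(X)=-S_iX^{\mathsf T}S_i^{-1}\qquad(i=1,2,3)$$
are outer involutions with fixed algebra $\mathfrak{sp}_8$. They generate a finite group. Put $\theta_4=(\theta_1\theta_2\theta_3)^{-1}$ and $S=S_1S_2S_3$. Direct multiplication gives
$$\begin{aligned}
Su&=(Ju_4,\,u_2,\,-Qu_3,\,JQu_1),\\
S^2u&=(-Qu_1,\,u_2,\,u_3,\,Qu_4),\\
(S_2S_3)^2u&=(Qu_1,\,Qu_2,\,Qu_3,\,Qu_4).
\end{aligned}$$

We have $\theta_4^{-1}(X)=-SX^{\mathsf T}S^{-1}$, so a fixed matrix commutes with $S^2$. The matrix $S$ is symmetric on the six-dimensional $(+1)$-eigenspace of $S^2$, and skew-symmetric on the two-dimensional $(-1)$-eigenspace. Hence $\mathfrak{sl}_8^{\theta_4}=\mathfrak{so}_6\oplus\mathfrak{sp}_2$, of dimension $18$.

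We claim that $\mathfrak h=0$. A matrix $X\in\mathfrak h$ commutes with all words of even length in the $S_i$. The first coordinate line is the joint eigenspace on which $S^2=-1$ and $(S_2S_3)^2=1$. So $X$ preserves this line.

The $S_i$ generate a group that is transitive on the eight coordinate lines. The odd word $S$ fixes the third line, so the even words are also transitive. Therefore $X$ is scalar, and hence zero.

Condition (b) is now trivial, and (a) reads $3\cdot27+45=2\cdot63$.

### 6.5. Triple covers for $\mathfrak{so}_8$

We need one elementary decomposition.

**Lemma 8.** *If $N\subset\mathbb C^4$ is a symplectic plane, then $\mathfrak{sp}(N)$ has a complementary subalgebra in $\mathfrak{sp}_4$.*

*Proof.* Choose a Lagrangian plane $E$ transverse to both $N$ and $N^\perp$. Its stabilizer has dimension $7$. An element of $\mathfrak{sp}(N)$ preserving $E$ maps $E$ into $E\cap N=0$. It also kills $N^\perp$, so it is zero. ∎

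Use the decomposition, with each $V_j=\mathbb C^2$,
$$\mathfrak{so}_8=\bigoplus_{j=0}^3\mathfrak{sl}(V_j)\ \oplus\ (V_0\otimes V_1\otimes V_2\otimes V_3).$$
The group $\mathfrak S_3$ of diagram automorphisms acts by permuting $V_1,V_2,V_3$. A transposition has fixed algebra $\mathfrak{so}_7$, of codimension $7$. A $3$-cycle has fixed algebra $\mathfrak g_2$, of codimension $14$, and this is also the fixed algebra of all of $\mathfrak S_3$.

Let $Z\to\mathbb P^1$ be a connected triple cover, with branch points $x_1,\dots,x_m$ and monodromies $\sigma_1,\dots,\sigma_m\in\mathfrak S_3$. By Riemann–Hurwitz,
$$\sum_i(28-\dim\mathfrak g^{\sigma_i})=7(2g(Z)+4). \tag{7}$$

**The case $g(Z)=0$.** Take $\theta_i=\sigma_i$. Then $\mathfrak h=\mathfrak g_2$, and (7) gives (a). If some $\sigma_i$ is a $3$-cycle, then $\mathfrak g^{\sigma_i}=\mathfrak h$ and (b) holds.

Otherwise, we need a subalgebra complementary to $\mathfrak g_2$ in $\mathfrak{so}_7$. The algebra $\mathfrak g_2$ is the stabilizer of a non-isotropic vector in the spin representation. Restricted to $\mathfrak{so}_5=\mathfrak{sp}_4$, this representation is $\mathbb C^4\oplus\mathbb C^4$, and its quadratic form is the symplectic pairing of the two components.

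A non-isotropic vector is thus a pair spanning a symplectic plane $N^\perp$. Therefore $\mathfrak g_2\cap\mathfrak{sp}_4=\mathfrak{sp}(N)$. The seven-dimensional subalgebra from Lemma 8 meets $\mathfrak g_2$ trivially, and so complements it in $\mathfrak{so}_7$.

**The case $g(Z)=1$.** Let $q\in Z$ be the unique point above $x_m$ with odd ramification index. Send the two standard free generators of $\pi_1(Z\setminus q)$ to the generators $\mathbf i,\mathbf j$ of the quaternion group $Q_8\subset SL_2$. A loop around $q$ maps to their commutator, $-1$.

Induction along the triple cover gives a homomorphism
$$\pi_1(\mathbb P^1\setminus\{x_1,\dots,x_m\})\longrightarrow Q_8^3\rtimes\mathfrak S_3\longrightarrow\operatorname{Aut}(\mathfrak{so}_8).$$
Concretely, $V_1,V_2,V_3$ are the fibres of the rank-two local system on the three sheets, and $V_0$ is constant. Let $\theta_i$ be the resulting monodromies. Their classes in $\operatorname{Out}(\mathfrak g)$ are the $\sigma_i$.

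For $i<m$, the local system extends over all points above $x_i$, so $\theta_i$ is conjugate to $\sigma_i$. Up to conjugation, there are two possibilities for $\theta_m$.

* **$\theta_m=(-1,1,1)(123)$.** It fixes no non-zero vector in the tensor summand. Its fixed algebra is $\mathfrak{sl}(V_0)\oplus\mathfrak{sl}_2$, of dimension $6$.
* **$\theta_m=(1,1,-1)(12)$.** Its fixed space in the tensor summand is $V_0\otimes\omega\otimes V_3$, where $\omega\in V_1\otimes V_2$ is the skew tensor. Its fixed algebra is $\mathfrak{sp}(V_0\oplus V_3)\oplus\mathfrak{sl}_2$, of dimension $13$.

In both cases $\dim\mathfrak g^{\theta_m}=\dim\mathfrak g^{\sigma_m}-8$.

We claim that $\mathfrak h=\mathfrak{sl}(V_0)$. By Frobenius reciprocity, the invariants in $\bigoplus_{j=1}^3\mathfrak{sl}(V_j)$ are $\mathfrak{sl}_2^{Q_8}=0$.

A non-zero invariant in $V_1\otimes V_2\otimes V_3$ could exist only in the second case, and would have the form $\omega\otimes w$. Regarded as a map from $V_j^*$ to the other two factors, this tensor has ranks $2,2,1$ for $j=1,2,3$. But the monodromy permutes the three factors transitively, so an invariant tensor has three equal ranks. This proves the claim.

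By (7), condition (a) reads $42+8=2(28-3)$. The algebra $\mathfrak{sl}(V_0)$ has a complementary subalgebra in $\mathfrak g^{\theta_m}$. In the first case it is the other ideal. In the second it is the sum of the ideal $\mathfrak{sl}_2$ and the subalgebra from Lemma 8. So (b) holds.

This completes the proof of Theorem 2. ∎

## 7. Proof of Corollary 3

By Theorem 1, $r$ is equivalent to a rational function of $x,y$ if and only if $Y\cong\mathbb P^1$.

Parts 1 and 2 now follow from Theorem 2. For $n=4,6,8$, the solutions of type (H) with $g(Y)>0$ are not equivalent to rational functions. Nor are they equivalent to Belavin solutions, because their curve $C$ is $\mathbb P^1$.

For parts 3 and 4, only case (T) needs comment. If $|\Gamma|=3$, then $Y=Z$ has genus at most one. If $|\Gamma|=6$, then
$$2g(Y)-2=-12+3b+4a\le-12+3(b+2a)\le6 .$$
Equality holds for a simply branched triple cover of genus one. In that case $Y$ has genus $4$ and is a double cover of an elliptic curve. By the Castelnuovo–Severi inequality, a hyperelliptic double cover of an elliptic curve has genus at most $3$. So $Y$ is not hyperelliptic. ∎
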